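\documentclass[runningheads]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Two Counters in a Nested Recurrence Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
Celaya and Ruskey proved that no algorithm can tell, from a finite list of
initial conditions, whether the nested recurrence relation
\begin{align*}
A(n)={}&A(n-4-A(A(n-4)))+4A(A(n-2))\\
       &+A(2A(n-4-A(n-2))+A(n-4))
\end{align*}
defines an infinite sequence. Their proof passes through tag systems, reverse
tag systems and an auxiliary recurrence. We show that $A$ runs a two-counter
machine directly. The simulation is verified by one short induction, and the
number of initial conditions is linear in the size of the machine. The same
method handles the slightly different recurrence printed in the abstract of
their paper.
\end{abstract}

\section{Introduction}

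In a \emph{nested} recurrence relation, earlier terms of a sequence determine
which other terms are consulted. A well-known example is Hofstadter's
\cite{Hof}
\[
Q(n)=Q(n-Q(n-1))+Q(n-Q(n-2)),\qquad Q(1)=Q(2)=1.
\]
Such a definition can break down by asking for a term that is not available,
and as far as we know it is still open whether this happens to $Q$. Much
depends on the initial conditions. Golomb \cite{Gol}, Ruskey \cite{Rus} and Fox
\cite{Fox} found others under which the same recurrence yields an interleaving
of simple sequences.

Following Celaya and Ruskey \cite{CR}, call a recurrence with finitely many
integer initial conditions \emph{calculable} if, at each index $n\ge0$ without
an initial condition, every argument met in evaluating the right-hand side lies
in $\{0,\ldots,n-1\}$. The recurrence is \emph{undecidable} if no algorithm
determines calculability from the initial conditions. With the abbreviations
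\[
x=A(n-2),\qquad y=A(n-4),
\]
which we use throughout, their theorem says that
\begin{equation}
A(n)=A(n-4-A(y))+4A(x)+A(2A(n-4-x)+y)
\label{eq:A}
\end{equation}
is undecidable. This is equation (6) of the arXiv version of \cite{CR}. The
abstract there displays, apparently by a misprint, the recurrence
\begin{equation}
A(n)=A(n-4-A(y))+4A(y)+A(2A(n-4-x)+x).
\label{eq:Avar}
\end{equation}

The proof in \cite{CR}, the only earlier one that we know of, is a chain of
three simulations. A tag system is simulated by a ``reverse tag system,'' that
by an auxiliary recurrence, and that by (\ref{eq:A}). The sequence stores a
queue of symbols, and pairs of symbols are looked up through a code of
exponential size. We borrow three ideas from that proof: the program is a table
among the initial conditions, each step occupies four terms of which two are
padding, and an unwanted summand is made constant by steering it into the
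padding.

Two changes make the rest unnecessary. First, we pad with $4$ instead of $0$.
Whenever $y$ points into the padding, the first summand of (\ref{eq:A}) is then
$A(n-8)$, a copy of the value from \emph{two} steps earlier. So the recurrence
can carry two counters and update them in turn, and no queue is needed. Second,
we put the padding at odd indices and make all the data odd. At an even $n$,
the four arguments $x$, $y$, $n-4-x$ and $2A(n-4-x)+y$ are then odd, so these
lookups return values fixed in advance.

Sections~\ref{sec:machines} and~\ref{sec:sim} contain the whole proof for
(\ref{eq:A}). Section~\ref{sec:var} is a supplement that treats
(\ref{eq:Avar}), so that the theorem is established under either reading.

\section{Counter Machines}
\label{sec:machines}

A \emph{two-counter machine} is a finite program acting on two counters, both
initially zero. Its instructions have the following forms.
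\begin{enumerate}
\item[(a)] Increment counter $i$ and go to instruction $j$.
\item[(b)] If counter $i$ is zero, go to $j$; otherwise decrement it and go
to $k$.
\item[(c)] Halt.
\end{enumerate}
The only result we quote is Minsky's classical theorem that \emph{it is
undecidable whether a given two-counter machine halts} \cite{Min61},
\cite[Chapter~14]{Min67}.

It is convenient to have the counters take turns. An \emph{alternating machine}
has states $1,\ldots,m$ and a halting state $-1$. Each state $q\ge1$ has an
increment $d(q)\in\{-1,0,1\}$ and two successor states $\delta(q,0)$ and
$\delta(q,1)$. The run starts with $q_0=1$ and $c_{-2}=c_{-1}=0$, and as long
as $q_t\ne-1$ it continues by
\[
c_t=c_{t-2}+d(q_t),\qquad z_t=\min(c_t,1),\qquad q_{t+1}=\delta(q_t,z_t).
\]
Thus one counter takes the values $c_0,c_2,\ldots$ and the other takes the
values $c_1,c_3,\ldots$. We consider only machines whose counters never become
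negative. Since a counter gains at most one in two steps,
\begin{equation}
0\le 2c_t\le t+2\qquad(t\ge-2).
\label{eq:growth}
\end{equation}

Any two-counter machine that does not halt at once can be put into this form.
Replace the halt instructions by the state $-1$. An instruction (a) becomes a
state with $d=1$ and both successors $j$. An instruction (b) becomes a state
with $d=0$ whose zero successor is $j$, and whose nonzero successor is a new
state with $d=-1$ and both successors $k$. These states all act on counter $i$.
Finally, into every transition between states that act on the same counter,
insert a state that adds $0$ to the other counter and then proceeds to the
intended state. Number the states so that the starting state is $1$. The
counters now alternate and stay nonnegative, and halting is unaffected. So
halting is undecidable for alternating machines.

\begin{example}
\label{exa:machine}
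Let $m=3$, and let $d(1),d(2),d(3)$ be $1,0,-1$. State $1$ always leads to $2$,
state $2$ always leads to $3$, and $\delta(3,0)=-1$, $\delta(3,1)=2$. The pairs
$(q_t,c_t)$ are $(1,1)$, $(2,0)$, $(3,0)$, after which the machine halts.
\end{example}

\section{Simulating a Counter Machine with a Recurrence}
\label{sec:sim}

Fix an alternating machine $M$, and put $L=16(m+1)$ and $N=2L$. We encode the
state and the counter at time $t$ by the odd numbers
\[
s_t=16q_t+1,\qquad p_t=N+4t-3-8c_t.
\]
By (\ref{eq:growth}) we have $p_t\ge N-11$, and so
\begin{equation}
L<p_t\le N+4t-3.
\label{eq:range}
\end{equation}

The initial conditions are $A(0),\ldots,A(N)$. They all equal $4$, with the
following exceptions, in which $1\le q\le m$ and $z\in\{0,1\}$:
\begin{gather}
A(3)=2,\qquad A(4)=A(12)=0,\notag\\
A(16q+1)=1-2d(q),\qquad A(16q+5+4z)=16\delta(q,z)-19,\label{eq:table}\\
A(N-6)=p_{-2},\qquad A(N-2)=p_{-1},\qquad A(N)=s_0.\notag
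\end{gather}
The middle line is the program. Its indices are distinct, less than $L$, and
congruent to $1$ modulo $4$. The last line is the starting configuration; its
values are $N-11$, $N-7$ and $17$.

\begin{theorem}
\label{thm:main}
From these initial conditions, recurrence \emph{(\ref{eq:A})} produces
\[
\bigl(A(N+4t),\ldots,A(N+4t+3)\bigr)=(s_t,\,4,\,p_t,\,4)
\]
for each time $t\ge0$ at which $M$ has not halted. It is calculable exactly
when $M$ runs forever. Hence \emph{(\ref{eq:A})} is undecidable.
\end{theorem}

\begin{proof}
Let $n>N$, and suppose that the terms before $A(n)$ have been calculated and
follow this pattern. Together with the initial conditions, this gives
\begin{align}
A(k)&=4 &&\text{for odd $k$ with $L<k<n$},\label{eq:pad}\\
A(3+8c)&=2+2\min(c,1) &&\text{for $c\ge0$ with $3+8c<n$}.\label{eq:test}
\end{align}
Call the indices $k$ in (\ref{eq:pad}) \emph{padding}. There are three cases.

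\medskip\noindent
\emph{The index $n$ is odd.} Then $n-2$, $n-4$ and $n-8$ are padding. So
$x=y=4$ and $A(x)=A(y)=0$, and
\[
A(n)=A(n-4)+0+A(2A(n-8)+4)=4+A(12)=4.
\]

\noindent
\emph{The index is $n=N+4t+2$.} Then $x=s_t$ and $y=p_{t-1}$. If $q_t=-1$, the
second summand calls for $A(-15)$, and the recurrence is not calculable.
Otherwise $0<x\le L-15$, and $L<y\le n-9$ by (\ref{eq:range}). So $y$, $n-4-x$
and $8+y$ are padding, and by (\ref{eq:table}),
\begin{align*}
A(n)&=A(n-8)+4A(s_t)+A(8+y)\\
    &=p_{t-2}+4(1-2d(q_t))+4=p_t.
\end{align*}

\noindent
\emph{The index is $n=N+4t+4$, where $q_t\ne-1$.} Then $x=p_t$ and $y=s_t$.
Since $A(y)\in\{-1,1,3\}$, the index $n-4-A(y)$ is padding. So is $x$, by
(\ref{eq:range}). Moreover $n-4-x=3+8c_t$, which is less than $n$ because
$x>0$. Thus $A(n-4-x)=2+2z_t$ by (\ref{eq:test}), and by (\ref{eq:table}),
\[
A(n)=4+16+A(16q_t+5+4z_t)=16\delta(q_t,z_t)+1=s_{t+1}.
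\]

This completes the induction. Every argument used lies in $\{0,\ldots,n-1\}$
unless $M$ halts, in which case $A(-15)$ is called for. The initial conditions
are computable from $M$, so an algorithm for calculability would decide whether
$M$ halts.
\qed
\end{proof}

\begin{example}
For the machine of Example~\ref{exa:machine} we have $N=128$, and the terms
from $A(128)$ onward are
\[
17,4,117,4,\quad 33,4,129,4,\quad 49,4,133,4,\quad -15,4.
\]
The next term would require $A(-15)$.
\end{example}

\section{The Second Recurrence}
\label{sec:var}

In this section $A$ obeys (\ref{eq:Avar}). The plan is the same, but the
padding alternates between $4$ and $1$, and the result of the zero test is
stored with the state. Set $d(-1)=0$, so that $c_t$ is also defined at the time
of halting. Now put $L=32(m+1)$, $N=3L$, and
\[
s_t=16q_t+5-4z_t,\qquad p_t=L+1+4c_t.
\]
Both codes are congruent to $1$ modulo $4$. We have $0<s_t<L/2$ when
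$q_t\ne-1$, and $L<p_t\le L+2t+5$ by (\ref{eq:growth}).

For $0\le n<L$ let $A(n)=0$. For $L\le n\le N$ let $A(n)=4$ if
$n\equiv1\pmod 4$, and $A(n)=1$ otherwise. Then make the exceptions
\begin{gather*}
A(s)=4r-1,\qquad A(s+8)=4d(r)-16,\\
A(L+3)=5,\quad A(N-6)=p_{-1},\quad A(N-2)=p_0,\quad A(N)=s_0,
\end{gather*}
where $s=16q+5-4z$ and $r=\delta(q,z)$, for all $1\le q\le m$ and
$z\in\{0,1\}$. The indices in the first line are distinct, lie between $16$ and
$L$, and are congruent to $1$ modulo $4$.

\begin{theorem}
\label{thm:var}
From these initial conditions, recurrence \emph{(\ref{eq:Avar})} produces
\[
\bigl(A(N+4t),\ldots,A(N+4t+3)\bigr)=(s_t,\,4,\,p_{t+1},\,1)
\]
for each time $t\ge0$ at which $M$ has not halted. It is calculable exactly
when $M$ runs forever. Hence \emph{(\ref{eq:Avar})} is undecidable.
\end{theorem}

\begin{proof}
We again use induction on $n>N$, with all congruences taken modulo $4$. For
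$L<k<n$, the hypothesis and the initial conditions give $A(k)=4$ if $k\equiv1$
and $A(k)=1$ if $k\equiv3$, except that $A(L+3)=5$.

\medskip\noindent
\emph{The index $n$ is odd.} Then $y\in\{1,4\}$, so $A(y)=0$ and the first two
summands add up to $y$. If $n\equiv3$, then $x=4$ and the third summand is
$A(2A(n-8)+4)=A(6)=0$. If $n\equiv1$, then $x=1$ and the third summand is
$A(2h+1)$, where $h=A(n-5)$ is either $A(N-4)=1$ or the code of a nonhalting
state. It vanishes because $0<2h+1<L$ and $2h+1\equiv3$. In both cases
$A(n)=y$, as required.

\medskip\noindent
\emph{The index is $n=N+4t+2$.} Then $x=s_t$ and $y=p_t$. Both $y$ and $n-4-x$
lie strictly between $L$ and $n$ and are congruent to $1$. Hence
\[
A(n)=A(n-8)+16+A(8+s_t)=p_{t-1}+4d(q_{t+1})=p_{t+1}.
\]

\noindent
\emph{The index is $n=N+4t+4$.} Then $x=p_{t+1}$ and $y=s_t$, so
$A(y)=4q_{t+1}-1$. The first summand has argument $n-3-4q_{t+1}$. If
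$q_{t+1}=-1$, this is $n+1$, and the recurrence is not calculable. Otherwise it
lies strictly between $L$ and $n$ and is congruent to $1$, so the first summand
is $4$. Next, $L+3<n-4-x<n$ and $n-4-x\equiv3$, so $A(n-4-x)=1$. The third
summand therefore has argument $2+x=L+3+4c_{t+1}<n$, and
\[
A(n)=4+4(4q_{t+1}-1)+(5-4z_{t+1})=s_{t+1}.
\]

Thus the calculation fails if and only if $M$ halts, and undecidability follows
as before.
\qed
\end{proof}

\section{Concluding Remarks}

Theorems~\ref{thm:main} and~\ref{thm:var} record every step of a universal model
of computation, so each recurrence is Turing complete in the sense of
\cite{CR}. For (\ref{eq:A}), an alternating machine with $m$ nonhalting states
needs $32m+33$ initial conditions, whereas the number used in \cite{CR} is
exponential in the size of the alphabet. We claim no gain in running time, since
two-counter machines simulate Turing machines very slowly.

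Like the original proof, ours depends on summands such as $A(A(n-2))$, which
consult a table at a fixed place. Every lookup in Hofstadter's recurrence is
made relative to $n$, and the argument given here does not answer Celaya and
Ruskey's question of whether that recurrence is undecidable.

\begin{thebibliography}{9}

\bibitem{CR}
Celaya, M., Ruskey, F.: An undecidable nested recurrence relation. In: How the
World Computes (CiE 2012). LNCS, vol.~7318. Springer (2012). arXiv:1203.0586

\bibitem{Fox}
Fox, N.: An Exploration of Nested Recurrences Using Experimental Mathematics.
Ph.D. thesis, Rutgers University (2017)

\bibitem{Gol}
Golomb, S.W.: Discrete chaos: sequences satisfying ``strange'' recursions.
Unpublished manuscript (1991)

\bibitem{Hof}
Hofstadter, D.R.: G\"odel, Escher, Bach: An Eternal Golden Braid. Basic Books
(1979)

\bibitem{Min61}
Minsky, M.L.: Recursive unsolvability of Post's problem of ``tag'' and other
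topics in theory of Turing machines. Annals of Mathematics 74(3), 437--455
(1961)

\bibitem{Min67}
Minsky, M.L.: Computation: Finite and Infinite Machines. Prentice-Hall (1967)

\bibitem{Rus}
Ruskey, F.: Fibonacci meets Hofstadter. Fibonacci Quarterly 49(3), 227--230
(2011)

\end{thebibliography}

\end{document}
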